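\documentclass[11pt,reqno]{amsart}

\usepackage{amsmath,amssymb}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\kk}{\mathbf{k}}
\newcommand{\Aff}{\mathbb{A}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\nn}{\mathfrak{n}}
\DeclareMathOperator{\Lie}{Lie}

\begin{document}

\title[Embeddings into algebraic groups: a short proof]
{A Short Proof of the Existence of Embeddings of Smooth Varieties
into Linear Algebraic Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

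\begin{abstract}
Feller and van Santen showed that a simple algebraic group of dimension at least
$2d+2$ contains a closed copy of each smooth affine variety of dimension $d$.
We give a short and elementary proof of their theorem. It yields the optimal bound
$2d+1$ and applies to all connected linear algebraic groups without non-trivial
characters. The embedding is a pointwise product of two morphisms: a general one of
bounded degree, which separates points and tangent vectors, and one of much larger
degree, which makes the product finite.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

We work over an algebraically closed field $\kk$ of characteristic zero.
Varieties are reduced, but they need not be irreducible or equidimensional.
An \emph{embedding} is an isomorphism onto a closed subvariety, and an
\emph{algebraic group} is a linear algebraic group. Such a group is
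\emph{characterless} if it has no non-trivial homomorphism to $\GG_m$. It is
\emph{simple} if it is connected, non-commutative, and has no closed connected
normal subgroups besides itself and the trivial one. Simple groups are semisimple,
and semisimple groups are characterless.

The main theorem of Feller and van Santen \cite[Theorem~A]{FvS23} says that a smooth
affine variety $Z$ embeds into a simple algebraic group $G$ whenever
$\dim G>2\dim Z+1$. We give a short proof of the following stronger statement.

\begin{maintheorem}\label{thm:main}
Let $G$ be a connected characterless algebraic group, for example a simple one.
Then every smooth affine variety $Z$ with $\dim G\geq 2\dim Z+1$ admits an embedding
into $G$.
\end{maintheorem}

The bound is optimal for every such $G$ of positive dimension: by
\cite[Proposition~B]{FvS23}, for each $d\geq\frac12\dim G$ some smooth affine variety
of dimension $d$ has no embedding into $G$. Our proof also covers singular $Z$,
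provided that in addition $\dim G\geq\dim TZ$; see Remark~\ref{rem:singular}.

\subsection*{Context: earlier embedding theorems}

\subsubsection*{Affine spaces}
For $G=\GG_a^n$, Theorem~\ref{thm:main} is the classical theorem of
Swan~\cite{Sw74}, Holme~\cite{Ho75}, Kaliman~\cite{Ka91} and Srinivas~\cite{Sr91},
whose bound is sharp by Bloch, Murthy and Szpiro~\cite{BMS89}.

\subsubsection*{Simple groups}
The proof in \cite{FvS23} chooses a maximal parabolic subgroup for each Dynkin type
and uses it to produce a hypersurface $\Aff^m\times H\subseteq G$. A morphism from $Z$
to this hypersurface is then improved inductively with the help of a principal
$\GG_a$-bundle. The induction rests on the theory of flexible
varieties~\cite{AFKKZ13} and on Kaliman's relative transversality
theorems~\cite{Ka20}. Passing to the hypersurface costs one dimension.

\subsubsection*{The optimal bound}
Kaliman reached the bound $2\dim Z+1$ for products of special linear
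groups~\cite{Ka21b}, and later for products of special linear and symplectic
groups~\cite{Ka22}. More generally, \cite[Theorem~1.2]{Ka22} gives the conclusion of
Theorem~\ref{thm:main} if $G$ has subgroups $\GG_a^{m'}$ and $\GG_a^{m''}$ with trivial
intersection and $\dim Z\leq m'+m''$. That proof uses flexibility, equivariant
completions and equivariant resolution of indeterminacies. The extra hypothesis is a
real restriction. In type $E_7$, commutative unipotent subgroups have dimension at
most $27$ \cite{Ma45}, so the criterion covers $\dim Z\leq54$, while \cite{FvS23}
covers $\dim Z\leq65$ and Theorem~\ref{thm:main} covers $\dim Z\leq66$. To our
knowledge, the optimal bound for all simple groups is new.

\subsubsection*{Injective immersions}
Under the hypotheses of Theorem~\ref{thm:main}, it is known that there is an injective
morphism $Z\to G$ with injective differentials; see Kaliman
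\cite[Theorem~3.7]{Ka21a} and, over the complex numbers, Kusakabe~\cite{Ku20}.
The difficulty is to make such a morphism proper.

\subsection*{Proof strategy: a product of two morphisms}

Morphisms $Z\to G$ can be multiplied pointwise, and our embedding has the form
$g_s\cdot h$. Put $d=\dim Z$.

\textbf{Step one.} We write down a finite-dimensional family of morphisms
$g_s\colon Z\to G$ such that, for \emph{every} $h\colon Z\to G$, some product
$g_s\cdot h$ is injective and has injective differentials. This is a dimension count.

\textbf{Step two.} Given \emph{any} finite-dimensional family $(g_s)$, we find one $h$
such that all products $g_s\cdot h$ are finite. We take a Noether normalization
$(x_1,\dots,x_d)\colon Z\to\Aff^d$ and an embedding $\iota\colon\Aff^d\to G$, and set
$h=\iota(x_1^M,\dots,x_d^M)$. The $g_s^{-1}$ have bounded degree, so for large $M$ they
are too small to account for the growth of $h=g_s^{-1}\cdot(g_s\cdot h)$.

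\textbf{Combining the two steps.} We choose first the family, then $h$, and finally
$s$. The resulting product is an embedding. The only input from group theory is that
$\Lie G$ is spanned by nilpotent elements and that $G$ contains a large closed affine
space. No flexibility theory, no transversality theorem and no classification of
simple groups is needed.

\subsubsection*{Sources of the ideas}
Step one is a variant of known general position arguments. Perturbing a map by
polynomial maps composed with a spray is the method of Forstneri\v{c}~\cite{Fo06} and
Kusakabe~\cite{Ku20}. The device of repeating factors to shrink the critical locus
appears in \cite[p.~778, footnote]{AFKKZ13} and is used in \cite{Ku20,Ka22}. Noether
normalization is also the source of properness in \cite{FvS23}, and the affine space
that we use is the Borel case of a construction in \cite[Section~3]{FvS23}. Letting
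high powers dominate lower order terms is familiar from Nagata's proof of the
normalization lemma, and a different degree criterion for properness is given in
\cite[Proposition~3.6]{Ka21b}. What is new here is step two, which lets us arrange
finiteness independently of general position.

\section{Embeddings as products of two morphisms}\label{sec:criterion}

This section is devoted to the following criterion, which we prove in
Subsection~\ref{subsec:proof}.

\begin{theorem}\label{thm:criterion}
Let $G$ be an algebraic group of dimension $n$ and let $Z$ be a smooth affine variety
of dimension $d\geq0$, where $n\geq2d+1$. Assume that:
\begin{enumerate}[label=\alph*), leftmargin=*]
\item\label{cond:a} there is a morphism $\varphi\colon\Aff^n\to G$ whose differential
is surjective at some point;
\item\label{cond:b} there is an embedding $\iota\colon\Aff^d\to G$.
\end{enumerate}
Then $Z$ admits an embedding into $G$.
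\end{theorem}

\begin{definition}
A \emph{family} $(g_s)_{s\in S}$ of morphisms $Z\to G$ is given by an affine variety
$S$ and a morphism $S\times Z\to G$, $(s,z)\mapsto g_s(z)$. For a morphism
$h\colon Z\to G$, we write $g_s\cdot h$ for the morphism $z\mapsto g_s(z)h(z)$.
\end{definition}

\subsection{General position}

\begin{prop}\label{prop:general}
Let $G$ and $Z$ be as in Theorem~\ref{thm:criterion}; only condition~\ref{cond:a} is
needed. There is a family $(g_s)_{s\in S}$ of morphisms $Z\to G$ with the following
property. For every morphism $h\colon Z\to G$ there is an $s\in S$ such that
$g_s\cdot h$ is injective and has injective differential at every point.
\end{prop}

\begin{proof}
Put $N=n^2$ and consider
\[
\Phi\colon\Aff^N=(\Aff^n)^n\to G,\qquad
(a_1,\dots,a_n)\mapsto\varphi(a_1)\cdots\varphi(a_n).
\]
Let $D\subsetneq\Aff^n$ and $C\subseteq\Aff^N$ be the closed sets where $\dd\varphi$
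and $\dd\Phi$, respectively, are not surjective. As a function of $a_i$ alone, $\Phi$
is $\varphi$ followed by a left and a right translation. Hence $C\subseteq D^n$, and
so $\dim C\leq n(n-1)=N-n$. Outside $C$ the morphism $\Phi$ is smooth of relative
dimension $N-n$. Therefore
\begin{equation}\label{eq:small}
\dim C\leq N-n\qquad\text{and}\qquad\dim\Phi^{-1}(y)\leq N-n\quad\text{for all }y\in G.
\end{equation}

Realize $Z$ as a closed subvariety of some $\Aff^\ell$. Let $S$ be the vector space of
affine linear maps $s\colon\Aff^\ell\to\Aff^N$, and put $g_s=\Phi\circ s|_Z$. Now let
$h\colon Z\to G$ be any morphism and write $f_s=g_s\cdot h$.

\emph{Pairs of points.} Fix $z\neq z'$ in $Z$. The linear map
\[
S\to\kk^N\times\kk^N,\qquad s\mapsto(a,a')=(s(z),s(z')),
\]
is surjective. We have $f_s(z)=f_s(z')$ if and only if $\Phi(a)=\Phi(a')h(z')h(z)^{-1}$.
For each $a'$, this confines $a$ to a fiber of $\Phi$. By \eqref{eq:small}, the
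solutions $(a,a')$ form a set of dimension at most $2N-n$. So the $s$ with
$f_s(z)=f_s(z')$ form a set of codimension at least $n$ in $S$.

\emph{Tangent vectors.} Fix $z\in Z$ and $0\neq v\in T_zZ\subseteq\kk^\ell$. The linear
map
\[
S\to\kk^N\times\kk^N,\qquad s\mapsto(a,w)=(s(z),\dd_zs(v)),
\]
is surjective as well. View $G$ as a group of matrices. By the product rule,
$\dd_zf_s(v)=0$ if and only if
\[
\dd_a\Phi(w)=-\Phi(a)\,\dd_zh(v)\,h(z)^{-1}.
\]
For $a\notin C$, the linear map $\dd_a\Phi$ has rank $n$, so this confines $w$ to an
affine subspace of dimension $N-n$. The pairs $(a,w)$ with $a\in C$ form a set of
dimension at most $2N-n$ by \eqref{eq:small}. So the $s$ with $\dd_zf_s(v)=0$ form a
set of codimension at least $n$ in $S$.

\emph{The count.} Since $Z\times Z$ and $TZ$ have dimension $2d$, the locally closed
sets
\begin{align*}
I_1&=\{(s,z,z')\in S\times Z\times Z\mid z\neq z',\ f_s(z)=f_s(z')\},\\
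I_2&=\{(s,v)\in S\times TZ\mid v\neq0,\ \dd f_s(v)=0\}
\end{align*}
have dimension at most $2d+\dim S-n<\dim S$. Their images in $S$ thus lie in a proper
closed subset, and any $s$ outside this subset has the required property.
\end{proof}

\subsection{Finiteness}

\begin{prop}\label{prop:finite}
Let $Z$ be an affine variety of dimension $d$ and let $\iota\colon\Aff^d\to G$ be an
embedding into an algebraic group. For every family $(g_s)_{s\in S}$ of morphisms
$Z\to G$ there is a morphism $h\colon Z\to G$ such that $g_s\cdot h$ is finite for all
$s\in S$.
\end{prop}

The proof rests on the following lemma. For subspaces $A,E$ of a commutative
$\kk$-algebra, $AE$ denotes the span of all products of an element of $A$ with an
element of $E$.

\begin{lemma}\label{lem:powers}
Let $R$ be a commutative $\kk$-algebra that is a finite module over a subalgebra
$\kk[x_1,\dots,x_d]$, and let $E\subseteq R$ be a finite-dimensional subspace. Then
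there is an integer $M\geq1$ such that $R$ is a finite module over every subalgebra
$A\subseteq R$ with $x_1^M,\dots,x_d^M\in AE$.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:powers}]
Let $e_1,\dots,e_q$ generate $R$ as a $\kk[x_1,\dots,x_d]$-module. For $j\geq0$, let
$F_j$ be the span of the elements $x^\alpha e_l$, where $x^\alpha$ is a monomial of
degree at most $j$ and $1\leq l\leq q$. These finite-dimensional spaces exhaust $R$.
Choose $c\geq0$ with $Ee_l\subseteq F_c$ for all $l$, and put $M=c+1$.

Let $A$ be as in the statement. A monomial $x^\alpha$ of degree $j>dc$ has an exponent
that is at least $M$, so $x^\alpha=x_i^Mx^\beta$ for some $i$ and some $x^\beta$ of
degree $j-M$. Then
\[
x^\alpha e_l\in AE\,e_l\,x^\beta\subseteq AF_c\,x^\beta\subseteq AF_{c+j-M}=AF_{j-1}.
\]
Thus $AF_j=AF_{j-1}$ for all $j>dc$, and hence $R=AF_{dc}$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:finite}]
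By Noether normalization, $R=\OO(Z)$ is a finite module over a subalgebra
$\kk[x_1,\dots,x_d]$. As $\iota$ is an embedding, there are $u_1,\dots,u_d\in\OO(G)$
such that $u_i\circ\iota$ is the $i$-th coordinate function of $\Aff^d$. The function
$(s,z,y)\mapsto u_i(g_s(z)^{-1}y)$ is regular on $S\times Z\times G$, so it is a finite
sum
\begin{equation}\label{eq:expand}
u_i\bigl(g_s(z)^{-1}y\bigr)=\sum_j\sigma_{ij}(s)\,\varepsilon_{ij}(z)\,\tau_{ij}(y)
\end{equation}
with $\sigma_{ij}\in\OO(S)$, $\varepsilon_{ij}\in R$ and $\tau_{ij}\in\OO(G)$. Let
$E\subseteq R$ be the span of all the $\varepsilon_{ij}$. Take $M$ as in
Lemma~\ref{lem:powers} and define
\[
h(z)=\iota\bigl(x_1(z)^M,\dots,x_d(z)^M\bigr).
\]
Fix $s\in S$, and put $f=g_s\cdot h$ and $A=f^*\OO(G)\subseteq R$. Substituting
$y=f(z)$ in \eqref{eq:expand} gives
\[
x_i^M=u_i\circ h=\sum_j\sigma_{ij}(s)\,\varepsilon_{ij}\,f^*(\tau_{ij})\in AE
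\qquad\text{for }i=1,\dots,d.
\]
By the choice of $M$, the ring $R$ is a finite $A$-module, that is, $f$ is finite.
\end{proof}

\subsection{The proof of Theorem~\ref{thm:criterion}}\label{subsec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:criterion}]
Take the family $(g_s)_{s\in S}$ from Proposition~\ref{prop:general}. By
Proposition~\ref{prop:finite}, there is an $h$ such that every $g_s\cdot h$ is finite.
For this $h$, Proposition~\ref{prop:general} provides an $s$ such that $g_s\cdot h$ is
also injective with injective differentials. Such a morphism is an embedding; we
recall the standard argument in Lemma~\ref{lem:embedding}.
\end{proof}

\section{Application: Embeddings into characterless groups}\label{sec:groups}

It remains to check conditions~\ref{cond:a} and~\ref{cond:b}. Besides the root
decomposition of a semisimple group, we use two classical facts about a unipotent
algebraic group $V$ in characteristic zero.
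\begin{itemize}[leftmargin=*]
\item The map $\exp\colon\Lie V\to V$ is an isomorphism of varieties whose
differential at $0$ is the identity \cite[IV, \S2, 4.1]{DG70}.
\item If $V$ acts on an affine variety, then all orbits are closed
(Kostant--Rosenlicht), and the orbit map of a point with trivial stabilizer is an
isomorphism onto the orbit \cite[Propositions~4.10 and~6.7]{Bo91}.
\end{itemize}
For groups that are not semisimple we also use the Levi decomposition: a connected
algebraic group is the semidirect product of its unipotent radical and a connected
reductive subgroup~\cite{Mo56}.

\begin{lemma}\label{lem:groups}
Let $G$ be a connected characterless algebraic group of dimension $n$. Then:
\begin{enumerate}[leftmargin=*]
\item there is a morphism $\varphi\colon\Aff^n\to G$ whose differential at $0$ is
surjective;
\item there is an embedding $\Aff^m\to G$ with $m\geq\frac23n$.
\end{enumerate}
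\end{lemma}

\begin{proof}
Let $G=R_u(G)\rtimes L$ be a Levi decomposition; for simple $G$ we just have $L=G$.
The torus $L/[L,L]$ is a quotient of $G$ and hence trivial, so $L$ is semisimple or
trivial. Let $r$ be the rank of $L$, and let $U^+$ and $U^-$ be the unipotent radicals
of two opposite Borel subgroups of $L$.

(1): The span of the Lie algebras of all closed unipotent subgroups of $G$ is stable
under the adjoint action, so it is an ideal of $\Lie G$. It contains $\Lie R_u(G)$ and
$\Lie U^\pm$, which together generate $\Lie G$. Thus $\Lie G$ has a basis
$\xi_1,\dots,\xi_n$ in which each $\xi_i$ is tangent to a unipotent subgroup. Take
\[
\varphi(t_1,\dots,t_n)=\exp(t_1\xi_1)\cdots\exp(t_n\xi_n).
\]

(2): The unipotent group $V=U^-\times(R_u(G)\rtimes U^+)$ acts on $G$ by
$(a,b)\cdot y=ayb^{-1}$. The neutral element has trivial stabilizer, because
$U^-\cap U^+$ is trivial. Its orbit is therefore a closed subvariety of $G$ isomorphic
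to $V\simeq\Aff^m$. From $\dim L=r+2\dim U^+$ we get $m=n-r$. There are at least $r$
positive roots, so $n\geq\dim L\geq3r$ and $m\geq\frac23n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We may assume that $Z$ is non-empty. Since $\dim Z<\frac12\dim G$, both conditions of
Theorem~\ref{thm:criterion} hold by Lemma~\ref{lem:groups}.
\end{proof}

\begin{remark}\label{rem:singular}
Theorem~\ref{thm:main} holds for an arbitrary affine variety $Z$ with
\[
\dim G\geq\max\{2\dim Z+1,\ \dim TZ\},
\]
where $TZ$ is the total space of the Zariski tangent spaces. Indeed, smoothness of $Z$
was used only to bound $\dim I_2$ in the proof of Proposition~\ref{prop:general}. In
general we get $\dim I_2\leq\dim TZ+\dim S-n\leq\dim S$. Rescaling $v$ is a free action
of $\GG_m$ on $I_2$ that preserves each irreducible component and each fiber of
$I_2\to S$. Hence the image of $I_2$ still has dimension less than $\dim S$.
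\end{remark}

\appendix

\section{A criterion for embeddings}

We include the proof of the following well-known fact for completeness.

\begin{lemma}\label{lem:embedding}
Let $f\colon Z\to X$ be a finite injective morphism of affine varieties whose
differential is injective at every point. Then $f$ is an embedding.
\end{lemma}

\begin{proof}
We have to show that $\OO(X)\to\OO(Z)$ is surjective. Its cokernel is a finite
$\OO(X)$-module. By Nakayama's lemma it therefore suffices to show, for each maximal
ideal $\mm\subseteq\OO(X)$, that the finite-dimensional algebra $B=\OO(Z)/\mm\OO(Z)$ is
zero or equal to $\kk$. Suppose $B\neq0$. Since $f$ is injective, $B$ has a single
maximal ideal $\nn$, which corresponds to a point $z\in Z$. The dual of $\nn/\nn^2$ is
$\ker\dd_zf=0$. Hence $\nn=0$, again by Nakayama's lemma, and $B=\kk$.
\end{proof}

\begin{thebibliography}{AFKKZ13}

\bibitem[AFKKZ13]{AFKKZ13}
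I.~Arzhantsev, H.~Flenner, S.~Kaliman, F.~Kutzschebauch, and M.~Zaidenberg,
\emph{Flexible varieties and automorphism groups},
Duke Math. J. \textbf{162} (2013), 767--823.

\bibitem[BMS89]{BMS89}
S.~Bloch, M.~P. Murthy, and L.~Szpiro,
\emph{Zero cycles and the number of generators of an ideal},
M\'em. Soc. Math. France (N.S.) \textbf{38} (1989), 51--74.

\bibitem[Bor91]{Bo91}
A.~Borel, \emph{Linear algebraic groups}, second ed., Graduate Texts in Mathematics,
vol.~126, Springer, New York, 1991.

\bibitem[DG70]{DG70}
M.~Demazure and P.~Gabriel, \emph{Groupes alg\'ebriques. Tome I}, Masson, Paris, 1970.

\bibitem[FvS23]{FvS23}
P.~Feller and I.~van Santen,
\emph{Existence of embeddings of smooth varieties into linear algebraic groups},
J. Algebraic Geom. \textbf{32} (2023), 729--786; arXiv:2007.16164.

\bibitem[For06]{Fo06}
F.~Forstneri\v{c}, \emph{Holomorphic flexibility properties of complex manifolds},
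Amer. J. Math. \textbf{128} (2006), 239--270.

\bibitem[Hol75]{Ho75}
A.~Holme, \emph{Embedding-obstruction for singular algebraic varieties in
$\mathbf{P}^N$}, Acta Math. \textbf{135} (1975), 155--185.

\bibitem[Kal91]{Ka91}
S.~Kaliman, \emph{Extensions of isomorphisms between affine algebraic subvarieties of
$k^n$ to automorphisms of $k^n$}, Proc. Amer. Math. Soc. \textbf{113} (1991), 325--334.

\bibitem[Kal20]{Ka20}
S.~Kaliman, \emph{Extensions of isomorphisms of subvarieties in flexible varieties},
Transform. Groups \textbf{25} (2020), 517--575.

\bibitem[Kal21a]{Ka21a}
S.~Kaliman, \emph{Lines in affine simplicial toric varieties}, arXiv:2102.07170.

\bibitem[Kal21b]{Ka21b}
S.~Kaliman, \emph{Holme type theorem for special linear groups}, arXiv:2104.09550.

\bibitem[Kal22]{Ka22}
S.~Kaliman, \emph{Embedding theorems for flexible varieties}, arXiv:2207.08639.

\bibitem[Kus20]{Ku20}
Y.~Kusakabe, \emph{Thom's jet transversality theorem for regular maps},
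arXiv:2004.13539.

\bibitem[Mal45]{Ma45}
A.~I. Malcev, \emph{Commutative subalgebras of semi-simple Lie algebras},
Izv. Akad. Nauk SSSR Ser. Mat. \textbf{9} (1945), 291--300.

\bibitem[Mos56]{Mo56}
G.~D. Mostow, \emph{Fully reducible subgroups of algebraic groups},
Amer. J. Math. \textbf{78} (1956), 200--221.

\bibitem[Sri91]{Sr91}
V.~Srinivas, \emph{On the embedding dimension of an affine variety},
Math. Ann. \textbf{289} (1991), 125--132.

\bibitem[Swa74]{Sw74}
R.~G. Swan, \emph{A cancellation theorem for projective modules in the metastable
range}, Invent. Math. \textbf{27} (1974), 23--43.

\end{thebibliography}

\end{document}
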